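\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}[1]{\mathbb{I}\{#1\}}

\title{A short proof of the Wasserstein concentration bounds\\ for empirical risk estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Prashanth and Bhat obtained concentration bounds for empirical estimates of risk measures that are H\"older continuous in the Wasserstein distance. Their proofs rest on the Fournier--Guillin inequality and on a martingale inequality combined with a bound of Lei. We give a self-contained proof that uses none of these. The identity $|a|=a+2(-a)^+$ splits the Wasserstein distance between the empirical and true distributions into a centered sample mean and a term made only of shortfalls of binomial counts. One application of Jensen's inequality shows that the second term is sub-Gaussian, even for heavy-tailed data. What remains is a Chernoff bound for a scalar average. The argument proves the main bound under an exponential moment condition, with explicit constants. It also improves the sub-Gaussian constants, recovers the sub-exponential ones, and covers heavy tails.
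\end{abstract}

\section{Introduction}

The deviations of a sample average can be bounded in a few lines by Chernoff's method. Empirical estimates of risk measures, such as conditional value-at-risk (CVaR) or the value of cumulative prospect theory (CPT), are nonlinear in the empirical distribution, and so the method does not apply to them directly. \citet{PB} treated many such estimates at once. They defined two classes of risk measures, (T1) and (T2), for which the estimation error is controlled by the Wasserstein distance $W_1(F_n,F)$ between the empirical and true distribution functions. Their central theorem says that a (T1) estimate has tails of order $\exp(-cnu^2)$ for small $u$ and $\exp(-cnu^\beta)$ for large $u$, provided $\E\exp(\gamma|X|^\beta)<\infty$ for some $\beta>1$. Here $u$ is a rescaled accuracy parameter.

Passing from the risk estimate to $W_1(F_n,F)$ takes one line. All of the difficulty lies in the tail bound for $W_1(F_n,F)$, which they quote from \citet{FG}. In this note we prove that bound from scratch. The starting point is the decomposition
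\begin{equation}\label{eq:idea}
\int_\R|F_n-F|\,dx=\Big(\frac1n\sum_{i=1}^n|X_i|-\E|X|\Big)+2R_n ,
\end{equation}
where $R_n$ measures how far the empirical tail probabilities fall \emph{below} the true ones. Upper deviations of a rare count are Poissonian, and they are the reason that unbounded data usually call for truncation or for a partition into shells. In \eqref{eq:idea} they are all absorbed by the sample mean. Lower deviations are sub-Gaussian however rare the event is, so $R_n$ is easy to bound.

The results are as follows.
\begin{enumerate}
\item[(1)] Theorem~\ref{thm:main} is the central theorem of \citet{PB}, with the same hypotheses and conclusion, and with values for the constants. Its entire proof is in Sections~\ref{pf:split}--\ref{pf:c1}, together with the one-line inequality \eqref{eq:transfer1}.
\item[(2)] For sub-Gaussian data we improve their explicit bound and remove its restriction on the accuracy parameter. For sub-exponential data we recover their explicit bound exactly.
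\item[(3)] The same lemmas give the bounds for (T2) risk measures and for heavy tails. Two of the companion statements in \citet{PB} are false as printed. We prove the corrected forms, and give counterexamples to the printed ones in Remarks~\ref{rem:t2} and~\ref{rem:heavy}.
\end{enumerate}
We do not revisit their bounds in expectation, their classification of particular risk measures, or their bandit application.

\begin{table}[h]
\caption{Ingredients of proofs of tail bounds for $W_1(F_n,F)$ with unbounded data. The earlier methods also apply in higher dimensions, while ours is written for the line.}
\label{tab:proofs}
\centering
\begin{tabular}{p{0.33\textwidth}|p{0.58\textwidth}}
\toprule
\textbf{Source} & \textbf{Ingredients}\\\midrule
\citet{FG} & Dyadic coupling, Poissonization and its removal, a separate step for unbounded support\\\midrule
\citet{DF,Lei,PB} & Martingale concentration about $\E W_1$, and a separate bound on $\E W_1$\\\midrule
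\citet{LPW} & The compact case, a partition into annuli, self-normalized empirical processes\\\midrule
\citet{DFM} & Dyadic transport, Rosenthal's inequality with optimal constants, a decomposition of the support\\\midrule
This note & The identity \eqref{eq:idea}, Jensen's inequality, scalar Chernoff bounds\\\bottomrule
\end{tabular}
\end{table}

\textit{Related work.}
The closest earlier result is that of \citet{LPW}. They bound the tail of a transport cost by the rate for compact support plus the deviation probability of a scalar mean. Our Corollary~\ref{cor:reduce} is a one-dimensional inequality of this shape, with explicit constants. The idea of such a reduction is theirs, and was suggested by the discussion in \citet{FG}. The rates below are likewise known; for heavy tails see also \citet{DM}. Our contribution is the proof.

On the line, the shortest earlier route that we know is the martingale one in Table~\ref{tab:proofs}. It needs a Doob decomposition, resampled copies of the data, conditional moment estimates and a bound on $\E W_1$. The proof here has none of these steps. It uses independence only to factor the moment generating function of a sum.

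Each of our tools is classical. The identity $|a|=a+2(-a)^+$ is the device behind the lemma of \citet{Sch}. Lower tails of sums of nonnegative variables are well known to be sub-Gaussian \citep{Mau}. The integral of the square root of the tail governs the size of $W_1(F_n,F)$ in \citet{BGM} and \citet{BL}. Our averaging by Jensen's inequality is an exponential counterpart of the cell-by-cell use of Minkowski's inequality in \citet{DFM}. We know of no earlier proof that combines these tools through \eqref{eq:idea}.

Section~\ref{sec:wass} states the bounds on the Wasserstein distance, and Section~\ref{sec:risk} recalls the two types of risk measures. Sections~\ref{sec:c1}--\ref{sec:c3} give the concentration bounds for the three classes of distributions. The proofs are collected in Section~\ref{sec:proofs}, and Section~\ref{sec:conc} concludes.

\section{Wasserstein Distance}\label{sec:wass}

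For cumulative distribution functions (CDFs) $F$ and $G$ on $\R$, the distance $W_1(F,G)$ is the infimum of $\E|Y-Z|$ over all pairs $(Y,Z)$ with marginal CDFs $F$ and $G$. Throughout, $X,X_1,\dots,X_n$ are i.i.d.\ with CDF $F$, and
\[
F_n(x)=\frac1n\sum_{i=1}^n\ind{X_i\le x},\qquad W=W_1(F_n,F),\qquad H(x)=\Prob(|X|>x).
\]
For a function $g$ with $\E|g(X)|<\infty$, write $S_n(g)=\frac1n\sum_{i=1}^n g(X_i)-\E g(X)$. We abbreviate $S_n(|\cdot|)$ to $S_n$.

The following lemma carries the argument.

\begin{lemma}\label{lem:split}
Let $(A_x)_{x\in\R}$ be subsets of $\R$ such that $\{(x,y):y\in A_x\}$ is a Borel set. Put
\[
p(x)=\Prob(X\in A_x),\quad p_n(x)=\frac1n\sum_{i=1}^n\ind{X_i\in A_x},\quad g(y)=\int_\R\ind{y\in A_x}\,dx .
\]
Suppose that $\int_\R\sqrt p\,dx\le J$ for some $J\in(0,\infty)$. Then, almost surely,
\[
\int_\R|p_n-p|\,dx=S_n(g)+2R_n,\qquad\text{where }R_n=\int_\R(p-p_n)^+dx,
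\]
and $\Prob(R_n>t)\le2\exp\big(-nt^2/(2J^2)\big)$ for every $t>0$.
\end{lemma}
\begin{proof} See Section~\ref{pf:split}. \end{proof}

\begin{corollary}\label{cor:reduce}
Suppose that $\int_0^\infty\sqrt{2H(x)}\,dx\le J$ for some $J\in(0,\infty)$. Then, for all $s,t>0$,
\begin{equation}\label{eq:reduce}
\Prob(W>s+2t)\le\Prob(S_n>s)+2\exp\Big(-\frac{nt^2}{2J^2}\Big).
\end{equation}
\end{corollary}
\begin{proof} See Section~\ref{pf:reduce}. \end{proof}

The first term on the right cannot be avoided, because $W\ge|S_n|$. The remaining lemmas of this section hold for all $n\ge1$ and $u>0$.

\subsection{Distributions with an exponential moment}

\begin{lemma}\label{lem:bern}
If $c>0$ and $H(x)\le2e^{-cx}$ for all $x>0$, then
\[
\Prob(W>u)\le3\exp\Big(-\frac{nc^2u^2}{200+10cu}\Big).
\]
\end{lemma}
\begin{proof} See Section~\ref{pf:bern}. \end{proof}

The main theorem is stated under the following assumption.

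\medskip\noindent\textbf{(C1)} $\E\exp(\gamma|X|^\beta)\le T$ for some $\beta>1$, $\gamma>0$ and $T<\infty$.

\medskip\noindent Given these parameters, define
\begin{equation}\label{eq:const}
M=\max\{1,\gamma^{-1},\gamma^{-1}\log_2T\}^{1/\beta},\qquad c_2=\frac1{860M^2},\qquad c_3=\frac{c_2}{(3M)^\beta}.
\end{equation}

\begin{lemma}\label{lem:c1}
Under (C1),
\[
\Prob(W>u)\le\Psi_n(u):=3e^{-c_2nu^2}\ind{u\le1}+3e^{-c_3nu^\beta}\ind{u>1}.
\]
\end{lemma}
\begin{proof} See Section~\ref{pf:c1}. \end{proof}

We call $X$ \emph{sub-Gaussian with parameter $\sigma>0$} if $H(x)\le2e^{-x^2/(2\sigma^2)}$ for all $x>0$. The definition in \citet{PB}, which bounds each tail by $e^{-x^2/(2\sigma^2)}$, implies this one.

\begin{lemma}\label{lem:sg}
If $X$ is sub-Gaussian with parameter $\sigma$, then
\[
\Prob(W>u)\le3\exp\Big(-\frac{nu^2}{227\sigma^2}\Big).
\]
\end{lemma}
\begin{proof} See Section~\ref{pf:sg}. \end{proof}

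\subsection{Sub-exponential distributions}

\noindent\textbf{(C2)} For some $c>0$, both $\Prob(X>x)$ and $\Prob(X\le-x)$ are at most $e^{-cx}$ for all $x\ge0$.

\medskip\noindent Lemma~\ref{lem:bern} already applies under (C2). Its numerical constants are not comparable with those of \citet{PB}. The next lemma is included only to show that their constants also follow from Lemma~\ref{lem:split}.

\begin{lemma}\label{lem:se}
Under (C2), if $w=u-384/(c\sqrt n)$ is positive, then
\[
\Prob(W>u)\le\exp\Big(-\frac{nw^2}{32/c^2+4w/c}\Big).
\]
\end{lemma}
\begin{proof} See Section~\ref{pf:se}. \end{proof}

\subsection{Heavy-tailed distributions}

\noindent\textbf{(C3)} $\E|X|^\beta\le T$ for some $\beta>2$ and $T\in(0,\infty)$.

\begin{lemma}\label{lem:heavy}
Under (C3), there are $C,c>0$, depending only on $\beta$ and $T$, such that
\[
\Prob(W>u)\le C\big(e^{-cnu^2}\ind{u\le1}+n(nu)^{-\beta}\big).
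\]
\end{lemma}
\begin{proof} See Section~\ref{pf:heavy}. \end{proof}

\section{Risk measures and estimators}\label{sec:risk}

The definitions in this section are due to \citet{PB}. A risk measure is a real-valued function $\rho$ of a CDF. It is estimated either by $\rho_n=\rho(F_n)$ or, for $\tau>0$, by $\rho_{n,\tau}=\rho(F_n|_\tau)$. Here $G|_\tau(x)=G(x)\ind{-\tau\le x<\tau}+\ind{x\ge\tau}$.

\subsection{Risk measures of type (T1)}

A risk measure is of type (T1), with parameters $L>0$ and $\kappa\in(0,1]$, if $|\rho(F)-\rho(G)|\le L\,W_1(F,G)^\kappa$ for all $F$ and $G$. For example, CVaR at level $\alpha$ has $L=(1-\alpha)^{-1}$ and $\kappa=1$. Taking $G=F_n$ gives
\begin{equation}\label{eq:transfer1}
\Prob(|\rho_n-\rho(F)|>\epsilon)\le\Prob(W>u_1),\qquad u_1=(\epsilon/L)^{1/\kappa}.
\end{equation}

\subsection{Risk measures of type (T2)}

A risk measure is of type (T2) if, for all $F$, $G$ and $\tau>0$,
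\[
|\rho(F)-\rho(G|_\tau)|\le L_1\tau^\theta\,W_1(F,G)^{\alpha_1}+b_F(\tau),
\]
where
\[
b_F(\tau)=L_2\int_{K_1\tau}^\infty[1-F(z)]^{\alpha_2}dz+L_3\int_{-\infty}^{-K_2\tau}F(z)^{\alpha_3}dz .
\]
All the constants are positive, and $\alpha_1,K_1,K_2\le1$. CPT-value is the leading example. We write $\theta$ for the exponent that \citet{PB} call $\gamma$, to keep it apart from the $\gamma$ in (C1). For $\epsilon>b\ge b_F(\tau)$, taking $G=F_n$ gives
\begin{equation}\label{eq:transfer2}
\Prob(|\rho_{n,\tau}-\rho(F)|>\epsilon)\le\Prob(W>u_2),\qquad u_2=\Big(\frac{\epsilon-b}{L_1\tau^\theta}\Big)^{1/\alpha_1}.
\end{equation}

\section{Concentration bounds for distributions satisfying (C1)}\label{sec:c1}

\subsection{Bounds for risk measures of type (T1)}

\begin{theorem}[Main theorem]\label{thm:main}
Let $X$ satisfy (C1), and let $\rho$ be of type (T1). With $c_2,c_3$ as in \eqref{eq:const}, for all $n\ge1$ and $\epsilon>0$,
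\[
\Prob(|\rho_n-\rho(F)|>\epsilon)\le3\Big(e^{-c_2n(\epsilon/L)^{2/\kappa}}\ind{\epsilon\le L}+e^{-c_3n(\epsilon/L)^{\beta/\kappa}}\ind{\epsilon>L}\Big).
\]
\end{theorem}
\begin{proof} Apply Lemma~\ref{lem:c1} to the right side of \eqref{eq:transfer1}. \end{proof}

\begin{theorem}\label{thm:sg}
Let $X$ be sub-Gaussian with parameter $\sigma$, and let $\rho$ be of type (T1). For all $n\ge1$ and $\epsilon>0$,
\[
\Prob(|\rho_n-\rho(F)|>\epsilon)\le3\exp\Big(-\frac{nu_1^2}{227\sigma^2}\Big).
\]
\end{theorem}
\begin{proof} Apply Lemma~\ref{lem:sg} to the right side of \eqref{eq:transfer1}. \end{proof}

\begin{remark}\label{rem:sg}
The explicit bound in \citet{PB} is $\exp(-nw^2/(256e\sigma^2))$, where $w=u_1-512\sigma/\sqrt n$ must lie in $(0,16\sigma\sqrt e)$. Theorem~\ref{thm:sg} implies it for every $w>0$. Indeed, $nu_1^2\ge nw^2+512^2\sigma^2$, while $3e^{-512^2/227}<1$ and $227<256e$.
\end{remark}

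\subsection{Bounds for risk measures of type (T2)}

\begin{theorem}\label{thm:t2}
Let $\rho$ be of type (T2), let $n\ge1$ and $\epsilon>b\ge b_F(\tau)$, and put $P=\Prob(|\rho_{n,\tau}-\rho(F)|>\epsilon)$.
\begin{enumerate}
\item[(a)] Under (C1), $P\le\Psi_n(u_2)$. If $\beta\ge2$, this is at most $3e^{-c_3nu_2^2}$. One may take
\[
b=\sum_{j=1}^2\frac{L_{j+1}T^{\alpha_{j+1}}\exp\big(-\alpha_{j+1}\gamma(K_j\tau)^\beta\big)}{\alpha_{j+1}\gamma\beta\,(K_j\tau)^{\beta-1}} .
\]
\item[(b)] If $X$ is sub-Gaussian with parameter $\sigma$, then $P\le3\exp(-nu_2^2/(227\sigma^2))$.
\item[(c)] Suppose $X\in[-B_2,B_1]$ almost surely, with $B_1,B_2\ge0$ and $\tau=\max\{B_1/K_1,B_2/K_2\}>0$. Then $\rho_{n,\tau}=\rho_n$, and the bound in (b) holds with $b=0$ and $\sigma=(B_1+B_2)/2$.
\end{enumerate}
\end{theorem}
\begin{proof} See Section~\ref{pf:rest}. \end{proof}

As in Remark~\ref{rem:sg}, part (c) implies the explicit bound of \citet{PB} for bounded support.

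\begin{remark}\label{rem:t2}
The printed version of (a) omits the factors $T^{\alpha_{j+1}}$, and it asserts the exponent $u_2^2$ for all $u_2$ even when $\beta<2$. Both points need correction. The mean is of type (T2) with $\alpha_1=\theta=\frac12$, $L_1=\sqrt2$ and all other constants equal to one. If $X$ is a large constant $a$ and $\tau=1$, the error is $a-1$ for every $n$, so $b$ must depend on $T$. Next let $\Prob(X>x)=e^{-x^\beta}$ for $x\ge0$, with $1<\beta<2$, and take $n=1$, $\epsilon=\tau/2$ and $\tau$ large. Then $P\ge e^{-\tau^\beta}$, whereas $u_2^2$ has order $\tau^2$.
\end{remark}

\section{Concentration bounds for distributions satisfying (C2)}\label{sec:c2}

\begin{theorem}\label{thm:se}
Let $X$ satisfy (C2). If $\rho$ is of type (T1), put $P=\Prob(|\rho_n-\rho(F)|>\epsilon)$ and $u=u_1$. If $\rho$ is of type (T2), put $P=\Prob(|\rho_{n,\tau}-\rho(F)|>\epsilon)$ and $u=u_2$, where
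\[
\epsilon>b=\sum_{j=1}^2\frac{L_{j+1}}{c\,\alpha_{j+1}}\exp(-\alpha_{j+1}cK_j\tau).
\]
In both cases, whenever $w=u-384/(c\sqrt n)$ is positive,
\[
P\le\exp\Big(-\frac{nw^2}{32/c^2+4w/c}\Big).
\]
\end{theorem}
\begin{proof} See Section~\ref{pf:rest}. \end{proof}

\section{Concentration bounds for distributions satisfying (C3)}\label{sec:c3}

\begin{theorem}\label{thm:heavy}
Let $X$ satisfy (C3), and let $\rho$ be of type (T1). With $C,c$ as in Lemma~\ref{lem:heavy}, for all $n\ge1$ and $\epsilon>0$,
\[
\Prob(|\rho_n-\rho(F)|>\epsilon)\le C\big(e^{-cnu_1^2}\ind{\epsilon\le L}+n(nu_1)^{-\beta}\big).
\]
\end{theorem}
\begin{proof} Apply Lemma~\ref{lem:heavy} to the right side of \eqref{eq:transfer1}. \end{proof}

\begin{remark}\label{rem:heavy}
For $\epsilon>L$ this sharpens the bound of \citet{PB}, which has the exponent $\beta-\eta$, with $\eta>0$, in place of $\beta$. For $\epsilon\le L$ their statement drops the polynomial term, which is present in \citet{FG} and cannot be dropped. To see this, let $\rho$ be the mean and let $\Prob(X>x)=x^{-\beta-1}$ for $x\ge1$. The error exceeds $\epsilon$ whenever $X_1>n(\E X+\epsilon)$, and the probability of this event is only polynomially small in $n$.
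\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of the claims in Section~\ref{sec:wass}}

\subsubsection{Proof of Lemma~\ref{lem:split}}\label{pf:split}

By Tonelli's theorem, $\int p\,dx=\E g(X)$ and $\int p_n\,dx=\frac1n\sum_ig(X_i)$. These are finite (the second almost surely), because $p\le\sqrt p$. Integrating $|a|=a+2(-a)^+$ with $a=p_n(x)-p(x)$ gives the identity.

For the tail bound we may assume $J=\int\sqrt p\,dx>0$, since $R_n=0$ if this integral vanishes. Let $B$ be a Bernoulli variable with mean $q$, and let $r\ge0$. From $e^{-r}\le1-r+r^2/2$ we get
\[
\E e^{r(q-B)}\le e^{rq}(1-rq+r^2q/2)\le e^{r^2q/2}.
\]
For $x$ with $p(x)>0$, set $Z_x=(p(x)-p_n(x))/\sqrt{p(x)}$. By independence, the last display with $q=p(x)$ and $r=\lambda/(n\sqrt q)$ gives $\E e^{\lambda Z_x}\le e^{\lambda^2/(2n)}$ for all $\lambda\ge0$.

Now $R_n/J=\int Z_x^+\,\nu(dx)$, where $\nu(dx)=J^{-1}\sqrt{p(x)}\,dx$ is a probability measure. By Jensen's inequality and $e^{z^+}\le1+e^z$,
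\[
\E e^{\lambda R_n/J}\le\int\E e^{\lambda Z_x^+}\nu(dx)\le2e^{\lambda^2/(2n)}.
\]
Markov's inequality with $\lambda=nt/J$ completes the proof. \qed

\subsubsection{Proof of Corollary~\ref{cor:reduce}}\label{pf:reduce}

We first recall why $W_1(F,G)\le\int|F-G|\,dx$; equality in fact holds \citep{Val}. For $U$ uniform on $(0,1)$, the quantile transforms $F^{-1}(U)$ and $G^{-1}(U)$ have CDFs $F$ and $G$. Their distance is $\int|\ind{U\le F(x)}-\ind{U\le G(x)}|\,dx$, and its expectation is $\int|F-G|\,dx$.

Apply Lemma~\ref{lem:split} to the tails
\begin{equation}\label{eq:tails}
A_x=(x,\infty)\ \text{ for }x\ge0,\qquad A_x=(-\infty,x]\ \text{ for }x<0 .
\end{equation}
Then $|p_n-p|=|F_n-F|$ and $g(y)=|y|$. For almost every $x>0$ we have $p(x)+p(-x)=H(x)$, so $\sqrt{p(x)}+\sqrt{p(-x)}\le\sqrt{2H(x)}$. Hence $\int\sqrt p\,dx\le J$ and $W\le S_n+2R_n$. A union bound gives \eqref{eq:reduce}. \qed

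\medskip\noindent Since $|p_n-p|\le p_n+p$, we also have the crude bound
\begin{equation}\label{eq:crude}
W\le\frac1n\sum_{i=1}^n|X_i|+\E|X| .
\end{equation}

\subsubsection{Proof of Lemma~\ref{lem:bern}}\label{pf:bern}

For $\lambda>0$, define
\[
\psi(\lambda)=\E\big(e^{\lambda|X|}-1-\lambda|X|\big)=\lambda\int_0^\infty(e^{\lambda x}-1)H(x)\,dx .
\]
For any integrable $X$, with $m=\lambda\E|X|\ge0$,
\begin{equation}\label{eq:mgf}
\E e^{\lambda(|X|-\E|X|)}=e^{-m}(1+m+\psi(\lambda))\le1+\psi(\lambda)\le e^{\psi(\lambda)}.
\end{equation}
By scaling, assume $c=1$. Then we may take $J=\int_0^\infty2e^{-x/2}dx=4$, and $\psi(\lambda)\le2\lambda^2/(1-\lambda)$ for $\lambda<1$. Chernoff's bound with $\lambda=s/(4+s)$ gives Bernstein's inequality:
\begin{equation}\label{eq:bernstein}
\Prob(S_n>s)\le e^{-n(\lambda s-\psi(\lambda))}\le\exp\Big(-\frac{ns^2}{8+2s}\Big).
\end{equation}
With $s=u/5$ and $t=2u/5$, the right side of \eqref{eq:reduce} is at most $e^{-nu^2/(200+10u)}+2e^{-nu^2/200}$. \qed

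\subsubsection{Proof of Lemma~\ref{lem:c1}}\label{pf:c1}

Put $Y=|X|/M$ and $Y_i=|X_i|/M$. Since $\gamma M^\beta\ge\max\{1,\log_2T\}$, Jensen's inequality gives $\E e^{Y^\beta}\le T^{1/(\gamma M^\beta)}\le2$. A second application gives $\E Y\le1$.

\emph{The case $u\le3M$.} We have $\Prob(Y>y)\le2e^{-y/2}$ for all $y>0$. For $y\ge1$ this follows from Markov's inequality, and for $y<1$ the right side exceeds one. Lemma~\ref{lem:bern} with $c=1/(2M)$ therefore gives $\Prob(W>u)\le3e^{-c_2nu^2}$. If moreover $u>1$, then $u^2\ge1\ge(u/(3M))^\beta$, so that $c_2u^2\ge c_3u^\beta$.

\emph{The case $u>3M$.} Here $u>1$. Put $r=u/M-1$, so that $r\ge2$ and $r\ge u/(2M)$. By \eqref{eq:crude}, the event $W>u$ forces $\frac1n\sum_iY_i>r$. By convexity it then forces $\sum_iY_i^\beta>nr^\beta$. Markov's inequality gives
\[
\Prob(W>u)\le2^ne^{-nr^\beta}\le e^{-nr^\beta/2}\le e^{-c_3nu^\beta}.
\]
This proves Lemma~\ref{lem:c1}, and with it Theorem~\ref{thm:main}. \qed

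\subsubsection{Proof of Lemma~\ref{lem:sg}}\label{pf:sg}

By scaling, assume $\sigma=1$. We may take $J=\int_0^\infty2e^{-x^2/4}dx=2\sqrt\pi$. Using $e^z-1\le ze^z$ and $\lambda x\le\lambda^2+x^2/4$, we obtain
\[
\psi(\lambda)\le2\lambda^2e^{\lambda^2}\int_0^\infty xe^{-x^2/4}dx=4\lambda^2e^{\lambda^2}.
\]
Thus $1+\psi(\lambda)\le e^{5\lambda^2}$. By \eqref{eq:mgf} and Chernoff's bound, $\Prob(S_n>s)\le e^{-ns^2/20}$. Take $s=t=u/3$ in \eqref{eq:reduce}, and note that $180<72\pi<227$. \qed

\subsubsection{Proof of Lemma~\ref{lem:se}}\label{pf:se}

By scaling, assume $c=1$. Put $d=384/\sqrt n$ and $f(z)=z^2/(32+4z)$. We must show that $\Prob(W>w+d)\le e^{-nf(w)}$. If $n\le3$, then \eqref{eq:crude} and $\E|X|\le2$ give $W\le S_n+d$, and \eqref{eq:bernstein} suffices. So let $n\ge4$.

We reduce $J$ by removing a fixed step function from the tails \eqref{eq:tails}. The step function is handled by a union bound over signs, a standard device for multinomial counts \citep[cf.][]{Dev}. Let $\delta=1/25$. For $x$ in one of the $250$ cells $[j\delta,(j+1)\delta)$ with $-125\le j<125$, put
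\[
B_x=((j+1)\delta,\infty)\ \text{ if }j\ge0,\qquad B_x=(-\infty,j\delta]\ \text{ if }j<0 .
\]
For all other $x$, put $B_x=\emptyset$. Then $B_x\subset A_x$; let $C_x=A_x\setminus B_x$. For $x$ in the $j$th cell, $C_x\subset(j\delta,(j+1)\delta]$, and these intervals are disjoint. By Cauchy--Schwarz and (C2),
\[
\int_\R\sqrt{\Prob(X\in C_x)}\,dx\le\delta\sqrt{250}+4e^{-5/2}<1 .
\]
So Lemma~\ref{lem:split} applies to $(C_x)$ with $J=1$. Let $R_n$ be the resulting remainder.

Let $\xi$ range over the $2^{250}$ functions from $[-5,5)$ to $\{-1,1\}$ that are constant on each cell, and define
\[
h_\xi(y)=\int_{-5}^5\xi(x)\ind{y\in B_x}\,dx+\int_\R\ind{y\in C_x}\,dx .
\]
Since $B_x$ is constant on each cell, the triangle inequality and Lemma~\ref{lem:split} give
\[
W\le\int_{-5}^5|S_n(\mathbb I_{B_x})|\,dx+\int_\R|S_n(\mathbb I_{C_x})|\,dx=\max_\xi S_n(h_\xi)+2R_n .
\]
We have $|h_\xi(y)|\le|y|$ and $e^z-1-z\le e^{|z|}-1-|z|$. Hence $\E e^{\lambda h_\xi(X)}\le\exp(\lambda\E h_\xi(X)+\psi(\lambda))$, and \eqref{eq:bernstein} holds for each $S_n(h_\xi)$. Taking $s=u/2$ and $t=u/4$ gives
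\[
\Prob(W>u)\le2^{250}e^{-nf(u)}+2e^{-nu^2/32}\le2^{251}e^{-nf(u)}.
\]
Finally, $f(z)/z$ is increasing, so $f(w+d)\ge f(w)+f(d)$. For $n\ge4$ we have $nf(d)\ge384^2/800>251\log2$, which absorbs the factor $2^{251}$. \qed

\subsubsection{Proof of Lemma~\ref{lem:heavy}}\label{pf:heavy}

Since $H(x)\le\min\{1,Tx^{-\beta}\}$, we may take $J=\sqrt2\,T^{1/\beta}\beta/(\beta-2)$. It remains to bound the scalar mean. For completeness we include the classical argument of \citet{FN}.

Fix $s>0$, and put $v=T^{2/\beta}\ge\E X^2$, $y=ns/2$ and $q=nTy^{-\beta}$. We claim that
\begin{equation}\label{eq:fn}
\Prob(S_n>s)\le\exp\Big(1-\frac{ns^2}{2e^\beta v}\Big)+(1+e)q .
\end{equation}
We may assume $q<1$. Let $Y_i=\min\{|X_i|,y\}$. Outside an event of probability at most $q$, we have $nS_n\le\sum_i(Y_i-\E Y_i)$. For $\lambda>0$ and $0\le z\le\lambda y$,
\[
e^z-1-z\le\tfrac12e^\beta z^2+z^\beta e^{\lambda y}(\lambda y)^{-\beta}.
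\]
For $z\le\beta$ this follows from Taylor's theorem, and for $z>\beta$ it holds because $e^zz^{-\beta}$ increases on $[\beta,\infty)$. Taking $z=\lambda Y_i$, we get
\[
\log\E\exp\Big(\lambda\sum_i(Y_i-\E Y_i)\Big)\le\tfrac12ne^\beta v\lambda^2+qe^{\lambda y}.
\]
For $\lambda=\min\{s/(e^\beta v),\,y^{-1}\log(1/q)\}$, the right side is at most $\lambda y+1$. Chernoff's bound gives $\Prob\big(\sum_i(Y_i-\E Y_i)>2y\big)\le e^{1-\lambda y}$, and \eqref{eq:fn} follows.

Now \eqref{eq:reduce} with $s=t=u/3$ gives $\Prob(W>u)\le C(e^{-cnu^2}+n(nu)^{-\beta})$. For $u>1$ the exponential term is absorbed by the polynomial one, because $e^{-cnu^2}\le C'(nu^2)^{-\beta}\le C'n(nu)^{-\beta}$. \qed

\subsection{Proofs of the remaining claims in Sections~\ref{sec:c1} and~\ref{sec:c2}}\label{pf:rest}

\begin{proof}[Proof of Theorem~\ref{thm:t2}]
The tail bounds in (a) and (b) follow from \eqref{eq:transfer2} and Lemmas~\ref{lem:c1} and~\ref{lem:sg}. For $\beta\ge2$, use $c_3\le c_2$ and the fact that $u^\beta\ge u^2$ when $u>1$. Under (C1), both $1-F(z)$ and $F(-z)$ are at most $Te^{-\gamma z^\beta}$ for $z>0$. The stated value of $b$ is then admissible because, for $a,r>0$,
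\[
\int_a^\infty e^{-rz^\beta}dz\le\int_a^\infty(z/a)^{\beta-1}e^{-rz^\beta}dz=\frac{e^{-ra^\beta}}{r\beta a^{\beta-1}}.
\]
In (c), the choice of $\tau$ gives $b_F(\tau)=0$ and $F_n|_\tau=F_n$. Translating $X$ does not change $W$, so when bounding $W$ we may assume $|X|\le\sigma$. Such a variable is sub-Gaussian with parameter $\sigma$, since $2e^{-1/2}>1$. Lemma~\ref{lem:sg} now applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:se}]
Integrating the tail bounds in (C2) shows that $b\ge b_F(\tau)$. Apply Lemma~\ref{lem:se} to the right side of \eqref{eq:transfer1} or \eqref{eq:transfer2}.
\end{proof}

\section{Conclusions}\label{sec:conc}

On the line, the empirical Wasserstein distance is a centered sample mean plus a remainder that is sub-Gaussian as soon as $\int_0^\infty\sqrt H\,dx$ is finite. The concentration bounds of \citet{PB} therefore reduce to Chernoff bounds for a scalar average, with no martingales, Poissonization or multiscale coupling. Any other deviation inequality for the mean of $|X|$ transfers to (T1) and (T2) risk estimates in the same way, through \eqref{eq:reduce}.

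\end{document}
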